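\documentclass[notitlepage,aps,12pt,eqsecnum,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ds}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{The Strange Eigenmode at the Edge of Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strange eigenmode of the perturbed cat map is found by following material
lines, for all times and with no expansion in the perturbation~$K$. We treat
the transition at $K=-1$, where uniform hyperbolicity is lost. As the
diffusivity $\kappa$ tends to zero, the decay rate is asymptotic to
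$\kappa^{1/5}$ times a function of $(1+K)/\kappa^{2/5}$. This function, the
shape of the eigenmode and the rest of the slow spectrum are all given by one
kinetic operator. For $-1\le K<1$, the eigenmode reproduces itself in
Lagrangian coordinates after rescaling by the local stretching.
\end{abstract}

\maketitle

\textbf{A dye stirred by a chaotic map settles into a slowly fading pattern,
the strange eigenmode. The existing rigorous theory of its decay rate assumes
that fluid elements are stretched exponentially everywhere. Here we solve a
case where stretching fails at one point, just as an island is about to form.
The pattern is anchored at that point, and its lifetime grows as the inverse
fifth root of the diffusivity.}

\section{Introduction}

There are two classical accounts of the decay of a passive scalar in a chaotic
flow. The local one averages over the stretching histories of fluid
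elements~\cite{Antonsen,Balkovsky}. The global one looks for an eigenfunction
of the advection--diffusion operator, Pierrehumbert's \emph{strange
eigenmode}~\cite{Pierrehumbert}. Either mechanism can set the rate, depending
on the flow~\cite{Fereday,Tsang,Haynes}.

A standard test case is the perturbed cat map of Thiffeault and
Childress~\cite{TC}. They found the decay factor $K/2$ for a small
perturbation~$K$, and noted that the slower decay at larger amplitude lacked a
theory. Thiffeault~\cite{T04} then solved the problem in Lagrangian
coordinates, and observed that the eigenmode reappears there after an
exponential rescaling. His calculation is of first order in $K$ and breaks down
after a number of iterations. He left open the long-time decay, and anticipated
that nonuniform stretching would require a rescaling that depends on position.

For $|K|<1$ the map is Anosov, and as the diffusivity vanishes its eigenvalues
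are governed by Pollicott--Ruelle resonances~\cite{BKL,GL}. That theory stops
at $K=-1$, where the origin becomes parabolic and one obtains Lewowicz's
map~\cite{Lewowicz}. Without diffusion, this map has polynomially decaying
correlations: Liverani and Martens~\cite{LM} proved an upper bound, and Eslami
and Liverani~\cite{EL} found the sharp rate. Artuso \textit{et
al.}~\cite{Artuso} have considered the effect of noise on a family of such
maps. Mixing rates give one-sided bounds on dissipation times~\cite{FI}, but
they do not identify an eigenvalue or an eigenfunction. Fractional powers of
the diffusivity are also familiar from asymptotic and numerical studies of
mixing near walls~\cite{LT,SH}.

In this paper we determine the eigenmode across the transition. Put
\begin{equation}
 \beta=\tfrac23\pi^2,\qquad \ell=(\beta\kappa)^{1/5}.
\end{equation}
We prove that if $\kappa\to0$ and $(1+K)/\ell^2\to a\in\R$, the scalar decays
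at the rate
\begin{equation}
 \ell\,\lambda(a)+o(\ell).
 \label{eq:main}
\end{equation}
Here $-\lambda(a)<0$ is the principal eigenvalue of
\begin{equation}
 G=Y\partial_Q+(aQ+Q^3)\,\partial_Y+\partial_Y^2
 \label{eq:G}
\end{equation}
on the plane, with absorption at infinity. Theorem~\ref{th:main} also gives
every slow eigenvalue, the limiting eigenfunction, and an error bound uniform
in time. It includes $a<0$, where the map has an elliptic fixed point. The
exponent $1/5$ can be guessed by dimensional analysis. The work lies in showing
that the rest of the torus, which is not uniformly hyperbolic, acts as a
perfect absorber and contributes no slow modes. Theorem~\ref{th:lagr} gives the
Lagrangian eigenmode of Ref.~\cite{T04} with its position-dependent rescaling,
for $-1\le K<1$ and as time tends to infinity.

Section~\ref{sec:map} contains stretching estimates for material lines subject
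to noise. In Section~\ref{sec:AD} we use them to show that whatever leaves the
fixed point is mixed. The eigenmode is constructed in Section~\ref{sec:mode}
and discussed in Section~\ref{sec:disc}. The function $\lambda(a)$ is studied
in the Appendix.

\section{Stretching in the Perturbed Cat Map}
\label{sec:map}

\subsection{Diffusing Trajectories}

On the unit torus, the map and the evolution of the scalar are~\cite{TC}
\begin{gather}
 \M(x_1,x_2)=\bigl(x_1+x_2+V(x_1),\ x_2+V(x_1)\bigr),\qquad
 V(q)=q+\frac{K}{2\pi}\sin2\pi q,\\
 \theta_{n+1}=P\theta_n,\qquad
 P\theta=\bigl(\ee^{\kappa\nabla^2}\theta\bigr)\circ\M^{-1}.
\end{gather}
The operator $P$ is compact, preserves the mean, and contracts every $L^p$.
Unless stated otherwise, it acts on continuous functions of mean zero, and
$\|\cdot\|$ is the supremum norm.

In the coordinates $z=(v,q)=(x_1,x_1-x_2)$, the map $\M^{-1}$ is
\begin{equation}
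 F(v,q)=\bigl(q,\ 2q-v+V(q)\bigr).
\end{equation}
Exchanging $v$ and $q$ conjugates $F$ to $F^{-1}$. We have
$P^n\theta(z)=\E_z\theta(Z_n)$, where
\begin{equation}
 Z_{j+1}=F(Z_j)+\zeta_{j+1},\qquad Z_j=(v_j,q_j),\qquad Z_0=z.
 \label{eq:chain}
\end{equation}
The $\zeta_j$ are independent centered Gaussians, with covariance $2\kappa I$
in the original coordinates. We lift trajectories to $\R^2$ when convenient.
With $\Delta$ the centered second difference,
\begin{equation}
 \Delta q_j=V(q_j)+\zeta^q_{j+1}-\zeta^v_j .
 \label{eq:second}
\end{equation}

Until Section~\ref{sec:lagr} we assume that $\kappa\to0$ and
$(1+K)/\ell^2\to a$, and all statements are for sufficiently small~$\kappa$.
Fix $A=|a|+1$, $t_0=1/(2\sqrt A)$ and $N=\lfloor t_0/\ell\rfloor$. Constants
$c,C>0$ never depend on $\kappa$, on time or on the starting point. We write
$\ds q$ for the distance from $q$ to the integers, and set $u_0=1/100$.

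We have $V(q+1)=V(q)+1$, and
\begin{equation}
 -A\ell^2\le V'\le2.1,\qquad |V''|^2\le C\,(V'+A\ell^2).
 \label{eq:V1}
\end{equation}
Taylor expansion gives a constant $C_A$ such that
\begin{equation}
 0.99\le\frac{V(q)}{\beta q^3}\le1.01,\qquad V'(q)\ge2.97\,\beta q^2
 \qquad\text{for } C_A\ell\le|q|\le u_0,
 \label{eq:V2}
\end{equation}
while $|V(q)|\le C\ell^3$ for $|q|\le C_A\ell$.

The size of the noise is measured by
$\omega_n=\max_{1\le j\le k\le n}|\zeta_j+\dots+\zeta_k|$. Since
$\kappa N\le C\ell^4$, Doob's inequality shows that $\omega_N/\ell^2$ is
bounded in probability. We call the noise \emph{quiet} up to time $n$ if
$\omega_n\le\ell^{1.9}$. It is quiet up to time $N$ with probability tending to
one.

The inner coordinates near the origin are
\begin{equation}
 Q=\sqrt\beta\,q/\ell,\qquad Y=\sqrt\beta\,(q-v)/\ell^2 .
 \label{eq:inner}
\end{equation}
Let $\Bx_R$ be the box $|Q|,|Y|\le R$, or its projection to the torus. Our
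first estimate, a barrier argument of Keller--Osserman type, shows that a
trajectory can linger only in such a box.

\begin{lemma}\label{lem:trap}
If $0\le j-m<j+m\le n$ and $\ds{q_i}\le u_0$ for $|i-j|\le m$, then
\begin{equation}
 \ds{q_j}\le C\,(m^{-1}+m\,\omega_n+\ell).
 \label{eq:barrier}
\end{equation}
Given $t,\epsilon>0$, there is an $R$ such that the following holds outside an
event of probability~$\epsilon$. Whenever $\ds{q_i}\le u_0$ throughout a window
$|i-j|\le t/\ell$ contained in $[0,N]$, we have $Z_j\in\Bx_R$.
\end{lemma}

\begin{proof}
We may assume $4m\omega_n\le1$. Subtract from each $q_i$ its nearest integer.
This changes~\eqref{eq:second} by an integer of modulus less than one, so the
reduced sequence satisfies the same equation. Summing the noise twice gives
$b_i$ with $|b_i|\le4m\omega_n$ and $\Delta(q-b)=V(q)$.

For $k=i-j$, the barrier $\phi_i=2/(m+1-k)+2/(m+1+k)$ satisfies
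$\Delta\phi\le\frac23\phi^3$, and $\phi\ge2$ at the ends of the window. The
function $q-b-\phi$ is therefore negative at the ends. At an interior maximum,
$V(q)\le\frac23\phi^3$, so $q\le\max(\phi,C_A\ell)$ by~\eqref{eq:V2}. Hence
$q-b-\phi\le4m\omega_n+C_A\ell$ everywhere. Since $\phi_j\le4/m$ and $V$ is
odd, \eqref{eq:barrier} follows.

For the second claim, discard an event of probability $\epsilon$ so that
$\omega_N\le C\ell^2$. Then $|q_i|\le C\ell$ on the middle half of the window.
Some first difference there is at most $C\ell^2$. By~\eqref{eq:second}, all of
them are. Thus $|q_j-v_j|\le C\ell^2$.
\end{proof}

\subsection{Material Lines}

A curve $v=\psi(q)$, $q\in\R$, is \emph{admissible} with constant $C_0$ if
\begin{equation}
 C_0^{-1}\le\psi'\le1-C_0^{-1},\qquad|\psi''|\le C_0 .
 \label{eq:adm}
\end{equation}
Label its points by $s=q_0$, and move all of them by~\eqref{eq:chain} with the
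same noise. The stretching $J_j=\partial_sq_j$ obeys
\begin{equation}
 \Delta J_j=V'(q_j)J_j,\qquad J_0=1,\qquad J_{-1}=\psi'.
 \label{eq:J}
\end{equation}
The increments $d_j=J_j-J_{j-1}$ satisfy, for $0\le i\le j\le N$,
\begin{equation}
 d_j\ge\tfrac12d_i>0,\qquad J_j\le(2C_0+2j)\,d_j .
 \label{eq:convex}
\end{equation}
Indeed, the second inequality at time $j$ follows from the first and from
$d_0\ge1/C_0$. It gives $d_{j+1}\ge d_j[1-A\ell^2(2C_0+2j)]$. The product of
these factors over $j<N$ is at least $1-At_0^2-o(1)>\frac12$, which closes the
induction. In particular $J_j$ is increasing and $J_j\ge c(j+1)$.

Linear growth is not enough for our purposes. We need the faster growth that
accompanies departure from the fixed point. Fix $0<u\le u_0/10$. Constants may
now depend on $u$ and~$C_0$.

\begin{lemma}\label{lem:growth}
If $n\le N$, the noise is quiet up to time $n$, and $\ds{q_n}\ge u$, then
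\begin{equation}
 J_{n-i}\le C(1+i)^{-1.6}J_n\quad(0\le i\le n),\qquad J_n\ge c\,n^{2.6}.
 \label{eq:growth}
\end{equation}
\end{lemma}

\begin{proof}
First consider a single departure. Suppose that $m\le\ell^{-0.9}$ and
$\ds{q_j}\le u_0$ for $n-2m\le j\le n$. We claim that
\begin{equation}
 J_{n-2m}\le Cm^{-1.9}J_n .
 \label{eq:single}
\end{equation}
We may take $m$ large. Reduce $q$ and define $b$ as in Lemma~\ref{lem:trap},
and assume by symmetry that $q_n\ge u$. Quietness gives $|b|\le1/m$, and
\eqref{eq:barrier} gives $|q_{n-m}|\le C/m$.

Let $\phi_i=\alpha/(i+i_0)$, with $\alpha^2=1.98/\beta$ and $i_0$ a large
constant such that $\phi_0\le u$. Then $\Delta\phi>1.01\beta\phi^3$. The
function $\phi_i-(q-b)_{n-i}$ is at most $C/m$ at $i=0$ and at $i=m$. At an
interior maximum, $V(q)>1.01\beta\phi^3$. There, either $q>\phi$, or both $|q|$
and $\phi$ are $O(\ell)$. It follows that $q_{n-i}\ge\phi_i-C/m$ for
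$0\le i\le m$. With $L=\lfloor cm\rfloor$ and $c$ small, we obtain
$q_{n-i}\ge0.99\phi_i$ for $i\le L$. By~\eqref{eq:V2},
\begin{equation}
 V'(q_{n-i})\ge5.7\,(i+i_0)^{-2},\qquad0\le i\le L.
\end{equation}
Compare $J_{n-i}$ with
\[
 g_i=(i+i_0)^{-1.9}+(L+i_0)^{-4.8}(i+i_0)^{2.9}.
\]
Since $1.9\times2.9=5.51$, for large $i_0$ we have
$\Delta g_i\le5.6(i+i_0)^{-2}g_i$ and $g_L>g_{L-1}$. The ratio $J_{n-i}/g_i$
has no interior maximum on $[0,L]$, by~\eqref{eq:J}. It has none at $i=L$,
because $J$ is increasing. Thus $J_{n-L}\le J_ng_L/g_0$, which
proves~\eqref{eq:single}.

Now let $i\le\ell^{-0.9}$ be large, and mark the times $j\in[n-i,n]$ with
$\ds{q_j}\ge u$. At a marked time $V'\ge c$, so $J_{j+1}\ge(1+c)J_j$. If there
are more than $C\log i$ marked times, then $J_{n-i}\le i^{-2}J_n$. Otherwise
there is an unmarked run of length at least $ci/\log i$, followed by a marked
time~$n'$. Equation~\eqref{eq:second} gives $\ds{q_{n'}}\le6u\le u_0$, so
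\eqref{eq:single} applies at~$n'$. In both cases $J_{n-i}\le Ci^{-1.8}J_n$.

For $\ell^{-0.9}<i\le N$, monotonicity gives
$J_{n-i}\le C\ell^{1.62}J_n\le Ci^{-1.6}J_n$. Finally,
$J_n\ge cn^{1.6}J_{\lfloor n/2\rfloor}\ge cn^{2.6}$.
\end{proof}

\begin{lemma}\label{lem:dist}
Under the same hypotheses, the image of the curve at time $n$
satisfies~\eqref{eq:adm} at the point considered, with a larger constant.
Moreover,
\begin{equation}
 \Bigl|\frac{\partial\log J_{n-k}}{\partial q_n}\Bigr|
 \le C\bigl(J_n^{-1}+(1+k)^{-0.6}\bigr),\qquad0\le k\le n.
 \label{eq:dist}
\end{equation}
\end{lemma}

\begin{proof}
Take $n\ge1$. The slope is $J_{n-1}/J_n=1-d_n/J_n$, and it is at least $1/4.1$.
Choose a fixed $i$ for which \eqref{eq:growth} gives $J_{n-i}\le J_n/2$. Then
$J_n\le4i\,d_n$ if $n\ge i$. If $n<i$, use~\eqref{eq:convex}. In either case
$d_n/J_n\ge c$.

Let $H_j=\partial_sJ_j$ and $w_j=H_jJ_{j-1}-H_{j-1}J_j$.
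Differentiating~\eqref{eq:J} gives
\begin{equation}
 w_{j+1}=-\psi''+\sum_{i=0}^{j}V''(q_i)J_i^3,\qquad
 \frac{H_k}{J_k}=\sum_{j<k}\frac{w_{j+1}}{J_jJ_{j+1}}.
 \label{eq:w}
\end{equation}
The second derivative of the image graph is $-w_n/J_n^3$, which is bounded
by~\eqref{eq:growth}.

Put $U_i=V'(q_i)+A\ell^2\ge0$. Telescoping and~\eqref{eq:convex} give
\[
 \sum_{i\le j}U_iJ_i\le d_{j+1}+A\ell^2(j+1)J_j\le Cd_{j+1}.
\]
Since $|V''(q_i)|\le C\sqrt{U_i}$, the Cauchy--Schwarz inequality yields
\begin{equation}
 \frac{|w_{j+1}|}{J_jJ_{j+1}}\le\frac{C}{J_j^2}
 +C\Bigl(d_{j+1}\sum_{i\le j}J_i\Bigr)^{1/2}.
\end{equation}
Write $p=n-j$. By~\eqref{eq:growth}, $\sum_{i\le j}J_i\le Cp^{-0.6}J_n$.
By~\eqref{eq:convex}, $d_{j+1}\le2J_{j'}/(j'-j-1)$ for $j'>j+1$. Taking $j'$
midway between $j$ and $n$ gives $d_{j+1}\le Cp^{-2.6}J_n$, a bound that is
trivial for bounded~$p$. The last term above is therefore at most
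$Cp^{-1.6}J_n$. Sum in~\eqref{eq:w}, use $\sum J_j^{-2}\le C$, and divide
by~$J_n$.
\end{proof}

These proofs use only $|1+K|\le A\ell^2$, quietness and $n\le N$. For $K=-1$
without noise we may take $\ell$ arbitrarily small, so both lemmas then hold
for every~$n$.

\section{Advection and Diffusion of Material Lines}
\label{sec:AD}

We now put mass on the lines, following the idea of standard pairs~\cite{CD}. A
\emph{strand} with constant $C_0$ is the projection to the torus of a measure
$\rho(q)\dd q$ on an admissible curve. Here $\rho\ge0$ is $C_0$-Lipschitz and
supported in an interval of length one. A measure is \emph{regular} with
constant $C_0$ if it is a mixture of such strands, with total mixing weight at
most~$C_0$. It is \emph{co-regular} if it becomes regular when $v$ and $q$ are
exchanged. The mass of $\nu$ is written~$|\nu|$.

Let $\chi$ be a smooth periodic function with values in $[0,1]$, equal to $0$
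for $\ds q\le u$ and to $1$ for $\ds q\ge2u$. For $0<\eta<1$, define
\begin{equation}
 \chi_j=(1-\eta)\chi(q_j),\qquad W_{i,j}=\prod_{k=i}^{j}(1-\chi_k).
\end{equation}
The weight $W$ records whether the trajectory has stayed near the fixed point:
\begin{equation}
 W_{i,j}>\eta\quad\Longrightarrow\quad\ds{q_k}\le u_0\ \text{ for } i\le k\le j.
 \label{eq:Wtrap}
\end{equation}

\begin{lemma}\label{lem:reg}
(a) Move a strand for $n\le N$ steps with quiet noise, and multiply the result
by~$\chi(q)$. This measure is regular, with a constant depending only on $C_0$
and~$u$.

(b) Let $t_1/\ell\le n_1\le n_2\le N$. For $n_1\le j\le n_2$, let $\nu_j$ be the
law of $Z_j$ started at $z$, weighted by $\chi_jW_{n_1,j-1}$ and restricted to
the event that $\zeta_2,\dots,\zeta_j$ is quiet. Each $\nu_j$ is a mixture of
strands. Their constants, and the sum over $j$ of all the mixing weights, are
bounded in terms of $u$, $\eta$ and~$t_1$.
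\end{lemma}

\begin{proof}
(a) Consider a label interval $I$ mapped onto $k+u\le q_n\le k+1-u$, with $k$
an integer. By Lemma~\ref{lem:dist}, its image extends to an admissible curve,
and $J_n\asymp1/|I|$ on~$I$. The new density $\chi\rho/J_n$ has Lipschitz
constant at most $C|I|$, so this piece is $|I|$ times a strand. Since
$|I|\le1$, the intervals that meet the support of $\rho$ have total length at
most three.

(b) Write $\zeta_1=s\,(\frac12,1)+\zeta'$, where $s$ is independent of
$\zeta'$ and has a centered Gaussian density $g$ of variance $c\kappa$.
Condition on $\zeta',\zeta_2,\zeta_3,\dots$. Then $Z_1$ ranges over an
admissible line, and we apply the lemmas from time one. We have
\[
 g+\sqrt\kappa\,|g'|\le C\bar g,\qquad
 \bar g(s)=\kappa^{-1/2}\ee^{-|s|/\sqrt\kappa}.
\]
Cut the image at time $j$ into pieces as in~(a). By Lemma~\ref{lem:growth},
\begin{equation}
 |I|\asymp J_j^{-1}\le C\ell^{2.6}\ll\sqrt\kappa .
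\end{equation}
Thus $\bar g$ varies by a bounded factor on~$I$. So does $W_{n_1,j-1}$, because
its logarithmic derivative in $q_j$ is at most $C\sum_{i<j}J_i/J_j\le C$. The
density $\chi_jW_{n_1,j-1}\,g/J_j$ therefore has Lipschitz constant at most
$C\pi_I$, where
\[
 \pi_I=\int_I\chi_jW_{n_1,j-1}\,\bar g\dd s .
\]
Here we used that $\chi=1$ on a fixed fraction of~$I$. The piece is $\pi_I$
times a strand. Finally,
\begin{equation}
 \sum_{j=n_1}^{n_2}\chi_jW_{n_1,j-1}=1-W_{n_1,n_2}\le1,
 \label{eq:tele}
\end{equation}
so the weights $\pi_I$ sum to at most $\int\bar g=2$.
\end{proof}

To pass from regularity along curves to mixing, we intersect forward and
backward curves. Crossings of stable and unstable curves play a similar role in
Ref.~\cite{LM}. Let $k_\epsilon$ be an even smooth mollifier supported in a
ball of radius~$\epsilon$. Suppose that $\nu$ is regular, $\tilde\nu$ is
co-regular, and $\tilde\nu\le r(z)\dd z$ with $r$ continuous. Then
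\begin{equation}
 \int r\dd\nu\ \ge\ \int(k_\epsilon*\nu)\dd\tilde\nu-C\epsilon,
 \label{eq:cross}
\end{equation}
where $C$ depends only on the regularity constants.

To see this, take one strand of each type. The difference of their points is
$(\psi(q)-\tilde v,\ q-\tilde\psi(\tilde v))$. This is a diffeomorphism of
$\R^2$ in $(q,\tilde v)$, with Jacobian $1-\psi'\tilde\psi'\ge c$ and bounded
second derivatives. Hence the image of $\nu\otimes\tilde\nu$ under
$(z,\tilde z)\mapsto z-\tilde z$ has a $C$-Lipschitz density $D$ on the torus.
We have $D(y)\le\int r(z-y)\,\nu(\mathrm{d}z)$ almost everywhere, and so
everywhere by continuity. Now use $D(0)\ge\int k_\epsilon D-C\epsilon$.

We need one published fact about the dynamics: for $K=-1$ the map is mixing
with respect to area. This follows from the correlation bound
$O(n^{-2}\log^4n)$ for smooth observables in Ref.~\cite{LM}. No rate is used.

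\begin{lemma}\label{lem:mix}
Fix $C_0$ and $t_1>0$. Start~\eqref{eq:chain} from a strand $\nu$ with
constant~$C_0$. As $\kappa\to0$, the $L^1$ distance between the density at time
$n$ and the constant $|\nu|$ tends to zero, uniformly in $\nu$ and in
$n\ge t_1/\ell$.
\end{lemma}

\begin{proof}
In this proof $u$ is a free small parameter, and $C'$ denotes constants
independent of~$u$. Let $F_0$ be the map at $K=-1$. We first show that, for
smooth $\phi$,
\begin{equation}
 \int\phi\circ F_0^m\dd\nu\longrightarrow|\nu|\int\phi\dd z
 \qquad(m\to\infty),
 \label{eq:equi}
\end{equation}
uniformly in~$\nu$.

Take $\phi\ge0$. The measure $\phi\dd z$ is co-regular, as one sees by using
parallel lines and a partition of unity. Its image under $F_0^{-m}$ has density
$r=\phi\circ F_0^m$. By Lemma~\ref{lem:reg}(a) with the coordinates exchanged,
$\chi(v)\,r\dd z$ is co-regular uniformly in~$m$. Apply~\eqref{eq:cross} with
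$\epsilon<u$. Mixing gives
\[
 \int(k_\epsilon*\nu)\,\chi(v)\,\phi\circ F_0^m\dd z\longrightarrow
 \int\phi\dd z\int(k_\epsilon*\nu)\,\chi(v)\dd z .
\]
The convergence is uniform because the functions $k_\epsilon*\nu$ form a
precompact set in~$L^2$. The last integral is at least $|\nu|-C'u$, since
$\psi'\ge1/C_0$. Letting $\epsilon\to0$ and then $u\to0$ gives the lower bound
in~\eqref{eq:equi}. The upper bound follows on replacing $\phi$ by
$\|\phi\|-\phi$.

We now restore the noise. Assume $t_1\le t_0$, and put
$n'=\lfloor t_1/(2\ell)\rfloor$. Let $r_w(z)$ be the $n'$-step transition
density from $z$ to~$w$. By area preservation, $r_w(z)\dd z$ is the law
obtained from $w$ by repeating $n'$ times the operations ``subtract noise, then
apply $F^{-1}$.'' After exchanging coordinates, this is a chain of the
form~\eqref{eq:chain} with a final noiseless step. The proof of
Lemma~\ref{lem:reg}(b), at a single time, applies to it. Restricting to quiet
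noise and multiplying by $\chi(v)$ thus gives a measure
$\tilde\nu_w\le r_w\dd z$ that is co-regular uniformly in~$w$.

Let $\nu^{m}$ be the law at time $m$ started from $\nu$, restricted to quiet
noise and multiplied by~$\chi(q)$. It is regular with a constant independent
of~$m$. Given $u$, choose $\epsilon<u$ so that the error in~\eqref{eq:cross}
for $\nu^m$ and $\tilde\nu_w$ is at most~$u$. By~\eqref{eq:equi}, we may then
fix $m$ so large that, for small $\kappa$,
\[
 k_\epsilon*\nu^m\ge|\nu|-u\qquad\text{on }\{\ds q\ge3u\}.
\]
This uses only that, over a fixed number of steps, the chain converges to the
orbit of~$F_0$.

The density at time $m+n'$ and position $w$ is therefore at least
\[
 \int r_w\dd\nu^m\ge|\nu|\,e(w)-2u,\qquad
 e(w)=\tilde\nu_w\{\ds q\ge3u\}\in[0,1].
\]
Since $\int r_w(z)\dd w=1$, we have $\int e\dd w\ge1-10u-o(1)$. The total mass
is $|\nu|$, so the $L^1$ distance to $|\nu|$ is at most $C'u+o(1)$. This
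distance does not increase with time, and $u$ is arbitrary.
\end{proof}

Fix $u$, $\eta$ and $t_1$ again. Combining~\eqref{eq:tele}, the Markov property,
Lemma~\ref{lem:reg}(b) and Lemma~\ref{lem:mix}, we obtain the \emph{absorption
formula}
\begin{equation}
 P^nf(z)=\E_z\bigl[W_{n_1,n_2}f(Z_n)\bigr]+o(1)\,\|f\| .
 \label{eq:absorb}
\end{equation}
It holds uniformly in $z$, in $f$ of mean zero, and in
$t_1/\ell\le n_1\le n_2\le N$ and $n\ge n_2+t_1/\ell$. Indeed, the difference
between the two expectations is $\sum_j\int P^{n-j}f\dd\nu_j$, up to the
probability that the noise is not quiet. Trajectories that leave the fixed
point thus contribute nothing at leading order, even if they return later.

\section{The Strange Eigenmode}
\label{sec:mode}

\subsection{The Inner Problem}

In the coordinates~\eqref{eq:inner}, the chain reads
\begin{equation}
\begin{aligned}
 Q_{j+1}&=Q_j+\ell Y_j+\ell^2V_\ell(Q_j)+\sqrt\beta\,\zeta^q_{j+1}/\ell,\\
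 Y_{j+1}&=Y_j+\ell V_\ell(Q_j)+\sqrt2\,(B_{(j+1)\ell}-B_{j\ell}).
\end{aligned}
\end{equation}
Here $V_\ell(Q)=\sqrt\beta\,\ell^{-3}V(\ell Q/\sqrt\beta)$ tends to $aQ+Q^3$ in
$C^1$ on compact sets. The noise in $Y$ has variance
$2\kappa\beta/\ell^4=2\ell$, and we have realized it by a standard Brownian
motion~$B$. The partial sums of the noise in $Q$ are $O(\ell)$ in probability.
By Gronwall's inequality, the chain at time $t/\ell$ converges in probability,
up to exit from any fixed box, to the solution of
\begin{equation}
 \mathrm{d}Q=Y\dd t,\qquad \mathrm{d}Y=(aQ+Q^3)\dd t+\sqrt2\dd B .
 \label{eq:sde}
\end{equation}

This diffusion has generator~\eqref{eq:G} and can reach infinity in a finite
time~$\tau$. The precise meaning of absorption at infinity is the semigroup
\begin{equation}
 S_tf=\E\bigl[f(Q_t,Y_t);\ t<\tau\bigr],\qquad f\in C_b(\R^2).
\end{equation}
Girsanov's theorem compares~\eqref{eq:sde}, inside any box, with Brownian
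motion and its integral. It shows that the law at time $t>0$ on $\{t<\tau\}$ is
absolutely continuous and has full support.

The time $\tau$ has no atoms. From each starting point there are at most
countably many, so by Fubini's theorem almost every $t'$ is an atom for almost
no starting point. Given $t$, choose such a $t'\in(0,t)$ and apply the Markov
property at time $t-t'$.

Write $f_\kappa\rightsquigarrow f$ if the $f_\kappa$ are uniformly bounded, have
mean zero, and converge locally uniformly to $f$ in inner coordinates. Every
$f\in C_b(\R^2)$ is such a limit, with $\|f_\kappa\|\le\|f\|+o(1)$: cut it off
outside a slowly growing box and subtract the mean.

\begin{lemma}\label{lem:conv}
Suppose that $\ell n\to t>0$.

(i) If $f_\kappa$ is bounded and has mean zero, then $P^nf_\kappa$ has a
subsequence converging in the sense~$\rightsquigarrow$.

(ii) If $f_\kappa\rightsquigarrow f$, then
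$P^nf_\kappa\rightsquigarrow S_tf$.

(iii) If $f_\kappa\rightsquigarrow0$, then $\|P^nf_\kappa\|\to0$.
\end{lemma}

\begin{proof}
By the semigroup and contraction properties, we may assume $t\le t_0/2$.

(i) Let $z,z'\in\Bx_R$ be at inner distance $d\le1$. Given $\epsilon$, choose
$t_1<t$ so that the chain from $z$ stays in $\Bx_{R+1}$ for
$n_1=\lceil t_1/\ell\rceil$ steps with probability at least $1-\epsilon$. Cubic
interpolation gives a sequence $D_j$ with
\[
 (D_{-1},D_0)=z'-z,\quad D_{n_1-1}=D_{n_1}=0,\quad
 |D_j|\le Cd\ell,\quad|\Delta D_j|\le Cd\ell^3 .
\]
The path $Z_j+(D_{j-1},D_j)$ solves~\eqref{eq:chain} from $z'$, with
$\zeta^q_{j+1}$ shifted by $\Delta D_j-V(q_j+D_j)+V(q_j)$. This shift is
adapted, and is at most $Cd\ell^3$ until exit from the box, when we stop it.
Its relative entropy cost is at most $Cn_1d^2\ell^6/\kappa\le Cd^2$. The two
paths meet at time $n_1$ if there is no exit. Pinsker's inequality gives
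\begin{equation}
 |P^nf(z)-P^nf(z')|\le(2\epsilon+Cd)\,\|f\| .
 \label{eq:equicont}
\end{equation}
The Arzel\`a--Ascoli argument proves~(i).

(ii) Take starting points that converge in inner coordinates.
Apply~\eqref{eq:absorb} with $n_1=\lceil t_1/\ell\rceil$ and $n_2=n-n_1$. On
$\{\tau>t\}$, the variable $W_{n_1,n_2}f_\kappa(Z_n)$ converges in probability
to $f(Q_t,Y_t)$. On $\{2t_1<\tau<t-2t_1\}$, the chain follows the diffusion out
of any prescribed box during that time interval. Lemma~\ref{lem:trap}
and~\eqref{eq:Wtrap} then force $W_{n_1,n_2}\le\eta$, outside an event of
vanishing probability. The remaining values of $\tau$ have probability tending
to zero with $t_1$, since $\tau>0$ and $\tau$ has no atoms. Let $t_1$ and
$\eta$ tend to zero. Convergence along every convergent sequence of starting
points is locally uniform convergence to a continuous limit.

(iii) We show that for each $\epsilon>0$ there is an $R$ such that
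\begin{equation}
 |P^{2n}f(z)|\le\Prob_z(Z_n\in\Bx_R)\,\sup_{\Bx_R}|P^nf|+\epsilon\|f\|
 \label{eq:tight}
\end{equation}
for all $z$ and all $f$ of mean zero. Apply~\eqref{eq:absorb} to $P^{2n}f$,
with $n_1=\lfloor n/2\rfloor$ and $n_2=\lfloor3n/2\rfloor$. By
Lemma~\ref{lem:trap} and~\eqref{eq:Wtrap}, the event $Z_n\notin\Bx_R$
contributes at most $\epsilon\|f\|/2$ if $\eta$ is small and $R$ is large. The
rest is
\[
 \E_z\bigl[W_{n_1,n}\,\mathbf 1_{\Bx_R}(Z_n)\,\Phi(Z_n)\bigr],\qquad
 \Phi(z')=\E_{z'}\bigl[W_{1,n_2-n}f(Z_n)\bigr].
\]
From $z'\in\Bx_R$, the first $t_1/\ell$ factors in the weight all equal one
with probability as close to one as we like, if $t_1$ is small. Remove them and
apply~\eqref{eq:absorb} again. This gives
$|\Phi(z')-P^nf(z')|\le\epsilon\|f\|/2$, and hence~\eqref{eq:tight}. Now (iii)
follows from (ii) and~\eqref{eq:tight} at time~$t/2$.
\end{proof}

By~(ii), the estimates~\eqref{eq:equicont} and~\eqref{eq:tight} pass to the
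limit. The functions $S_tf$ with $\|f\|\le1$ are locally equicontinuous. For
small $t$ and each $\epsilon$, there is a compactly supported continuous cutoff
$\chi_R$ with
\begin{equation}
 |S_{2t}f|\le(S_t\chi_R)\sup_{\Bx_R}|S_tf|+\epsilon\|f\| .
 \label{eq:Stight}
\end{equation}
Hence $S_t$ is compact on $C_b(\R^2)$ for every $t>0$. On its
finite-dimensional spectral subspaces it is a continuous matrix semigroup. Its
nonzero eigenvalues are therefore $\ee^{-\lambda_jt}$, where the $\lambda_j$
are independent of $t$ and only finitely many lie in any half-plane
$\operatorname{Re}\lambda\le\Lambda$. We list them with algebraic multiplicity.

The leading one is simple. To check this, put $S=S_t$ with $t$ small. If
$f\ge0$ is nonzero, then $Sf>0$ everywhere. Taking $f$ of compact support gives
$Sf\ge cf$, so the spectral radius $r$ is positive. The Krein--Rutman theorem
gives an eigenfunction $h\ge0$ and a positive eigenfunctional $\mm$ for $r$,
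and then $h>0$. Apply $\mm$ to~\eqref{eq:Stight} with $f=1$ and
$\epsilon<r^2$. This gives $\mm(\chi_R)>0$, and so
$\mm(f)=\mm(Sf)/r>0$ for every nonzero $f\ge0$.

If $Sg=\xi g$ with $|\xi|=r$ and $g\ne0$, then $S|g|\ge r|g|$, and applying
$\mm$ shows that equality holds. By full support, $g$ never vanishes and has
constant phase. Thus $\xi=r$ and $g$ is a multiple of~$h$. Since $\mm(h)>0$,
there is no Jordan block. Finally $S1\not\equiv1$, because~\eqref{eq:sde} blows
up before time $t$ if $Q_0,Y_0$ are large and positive and $|B|\le1$ on
$[0,t]$. Applying $\mm$ gives $r<1$.

We have shown that there is a simple eigenvalue $\lambda_1=\lambda(a)>0$, with
$\operatorname{Re}\lambda_j>\lambda(a)$ for all the others. By H\"ormander's
theorem $h$ is smooth, and $Gh=-\lambda(a)h$. We normalize $h(0,0)=1$.

\subsection{The Decay of the Scalar}

\begin{theorem}\label{th:main}
Let $\kappa\to0$ with $(1+K)/\ell^2\to a\in\R$.

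(a) Let $\Lambda>0$ differ from every $\operatorname{Re}\lambda_j$. For small
$\kappa$, the eigenvalues of $P$ on mean-zero functions with
$|\mu|\ge\ee^{-\Lambda\ell}$, counted with algebraic multiplicity, are exactly
\begin{equation}
 \mu_j=1-\ell\lambda_j+o(\ell),\qquad\operatorname{Re}\lambda_j<\Lambda .
\end{equation}

(b) The leading eigenvalue $\mu_1=1-\ell\lambda(a)+o(\ell)$ is real and simple.
Its eigenfunction can be normalized so that $\varphi_\kappa\rightsquigarrow h$,
and then $\varphi_\kappa\to0$ in~$L^1$.

(c) There are $C,g>0$ and linear functionals $c_\kappa$ such that, for every
continuous $\theta_0$ of mean zero and every $n\ge0$,
\begin{equation}
 \bigl\|\mu_1^{-n}\theta_n-c_\kappa(\theta_0)\,\varphi_\kappa\bigr\|
 \le C\ee^{-g\ell n}\|\theta_0\| .
 \label{eq:alltime}
\end{equation}
For fixed $\theta_0$, we have
$c_\kappa(\theta_0)\to\theta_0(0)\,\mm(1)/\mm(h)$.
\end{theorem}

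\begin{proof}
We follow the usual scheme for compact approximation of
operators~\cite{Chatelin}. Choose $t>0$ so that distinct $\lambda_j$ with
$\operatorname{Re}\lambda_j<\Lambda$ give distinct values
$\ee^{-\lambda_jt}$. Put $T=P^{\lfloor t/\ell\rfloor}$ and $S=S_t$. The
numerals (i)--(iii) refer to Lemma~\ref{lem:conv}.

The resolvent of $T$ is uniformly bounded on each compact subset of the
resolvent set of~$S$; such a set excludes zero. Otherwise, since $T$ is
compact, there would be unit vectors $f_\kappa$ and points $\xi_\kappa\to\xi$
in the set with $\|(T-\xi_\kappa)f_\kappa\|\to0$. By~(i), a subsequence has a
limit $f$, and by~(ii), $Sf=\xi f$. Thus $f=0$. Then (iii) gives
$\|Tf_\kappa\|\to0$, a contradiction.

In the same way, $f_\kappa\rightsquigarrow f$ implies
$(\xi-T)^{-1}f_\kappa\rightsquigarrow(\xi-S)^{-1}f$. The Riesz projections for
a small circle around $\ee^{-\lambda_jt}$ are therefore uniformly bounded, and
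satisfy $\Pi_\kappa f_\kappa\rightsquigarrow\Pi f$.

Let $p$ be the rank of $\Pi$. Choose $p$ points whose evaluations are
independent on its range. Approximating a basis of that range shows that
$\Pi_\kappa$ has rank at least~$p$. If its rank were larger along a
subsequence, its range would contain unit vectors $f_\kappa$ vanishing at the
$p$ points. Write $f_\kappa=Tg_\kappa$, where
\[
 g_\kappa=\frac1{2\pi\mathrm i}\oint\xi^{-1}(\xi-T)^{-1}f_\kappa\dd\xi
\]
is bounded. By~(i), a further subsequence satisfies
$f_\kappa\rightsquigarrow f$. Then $f=\Pi f$ vanishes at the $p$ points, so
$f=0$. Hence $g_\kappa\rightsquigarrow0$, and (iii) contradicts
$\|f_\kappa\|=1$. The ranks are equal.

It remains to pass from $T$ to~$P$. Let $P\varphi=\mu\varphi$, with
$\|\varphi\|=1$ and $|\mu|\ge\ee^{-\Lambda\ell}$. By (i) and (iii), a
subsequence converges to some $f\ne0$. By~(ii),
$\mu^n\varphi\rightsquigarrow S_{t'}f$ whenever $\ell n\to t'>0$. Thus
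$S_{t'}f=\ee^{-\lambda t'}f$ for all $t'$, with $\lambda$ one of
the~$\lambda_j$. Also $(\mu\ee^{\lambda\ell})^n\to1$ uniformly for
$1\le\ell n\le2$. Taking ratios gives the same for $0\le\ell n\le1$, which
forces $\mu\ee^{\lambda\ell}=1+o(\ell)$. Our choice of $t$ identifies $\lambda$
within each cluster, and (a) follows.

The leading eigenvalue is simple, and it is real because $P$ is. Put
$\varphi_\kappa=\Pi_\kappa h_\kappa$ with $h_\kappa\rightsquigarrow h$.
Integrate~\eqref{eq:tight} over $z$ and use invariance of area. This gives
$\|\varphi_\kappa\|_{L^1}\le C(|\Bx_R|+\epsilon)$, where the area $|\Bx_R|$ is
$O(\ell^3)$ for fixed~$R$. This proves~(b).

For (c), define $c_\kappa$ by
$\Pi_\kappa\theta_0=c_\kappa(\theta_0)\varphi_\kappa$. Integrate the resolvent
of $T$ over a circle centered at zero that separates $\ee^{-\lambda_1t}$ from
the rest of the spectrum of~$S$. This gives~\eqref{eq:alltime} at multiples of
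$\lfloor t/\ell\rfloor$, and contraction gives it at the other times. A fixed
$\theta_0$ converges in inner coordinates to the constant $\theta_0(0)$, and
$\Pi1=h\,\mm(1)/\mm(h)$.
\end{proof}

In particular, every initial condition with $\theta_0(0)\ne0$ decays at the
rate~\eqref{eq:main} once $\kappa$ is small. On mean-zero functions,
interpolation with the $L^1$ contraction gives
\begin{equation}
 \mu_1^n\le\|P^n\|_{L^2\to L^2}\le C\mu_1^{n/2}.
\end{equation}
The dissipation time is therefore of exact order~$\kappa^{-1/5}$.

\subsection{The Lagrangian Form of the Eigenmode}
\label{sec:lagr}

We now fix $K$ and $\kappa>0$, and return to the material field
$\Theta^{(n)}(\bm X)=\theta_n(\M^n\bm X)$. Let $\bm e=(1,\frac12)$ in the
original coordinates. The local stretching of this direction is
\[
 J_n(\bm X)=\partial_s\bigl[\M^n(\bm X+s\bm e)\bigr]_1\Big|_{s=0}.
\]

\begin{theorem}\label{th:lagr}
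Let $-1\le K<1$, $K\ne0$ and $\kappa>0$. Then $P$ has a mean-zero eigenfunction
with nonzero eigenvalue. For each small $u>0$ there are $s_0>0$ and curves
$\gamma_{\bm x}$ through the points $\bm x$ with $\ds{x_1}\ge2u$, independent
of $\kappa$, with the following property. If $\theta_0=\varphi$ and
$P\varphi=\mu\varphi$ with $\mu\ne0$, then
\begin{equation}
 \mu^{-n}\,\Theta^{(n)}\Bigl(\bm X+\frac{s\,\bm e}{J_n(\bm X)}\Bigr)
 -\varphi\bigl(\gamma_{\M^n\bm X}(s)\bigr)\longrightarrow0
 \qquad(n\to\infty),
 \label{eq:lagr}
\end{equation}
uniformly for $|s|\le s_0$ and $\ds{(\M^n\bm X)_1}\ge2u$. For $K=-1$ and small
$\kappa$, the same holds for every continuous $\theta_0$ of mean zero, with
$\mu=\mu_1$ and $\varphi=c_\kappa(\theta_0)\varphi_\kappa$.
\end{theorem}

\begin{proof}
Let $p_\kappa$ be the heat kernel on the circle. It is even and strictly
decreasing on $[0,\frac12]$. On the whole of $L^2$, the operator $P$ is of
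trace class, and
\[
 \operatorname{tr}P=\iint p_\kappa(x_2+V(x_1))\,p_\kappa(V(x_1))\dd x_1\dd x_2
 =2\int_0^{1/2}p_\kappa(V(x))\dd x .
\]
On $(0,\frac12)$ we have $0<V(x)<x$ if $K<0$, and $x<V(x)<\frac12$ if $K>0$.
Hence $\operatorname{tr}P\ne1$. Constants contribute one to the trace, so
Lidskii's theorem gives the required eigenfunction.

In the coordinates $(v,q)=(x_1-x_2,x_1)$, the map $\M$ equals $F$, and lines
parallel to $\bm e$ are admissible. Lemmas~\ref{lem:growth} and~\ref{lem:dist}
hold for all $n$ without noise. We noted this above for $K=-1$. For $|K|<1$,
the bound $V'\ge1-|K|$ gives exponential growth, and the proof of
Lemma~\ref{lem:dist} applies with $A=0$. The curves
\[
 \gamma^n_{\bm x}(s)=\M^n\bigl(\bm X+s\bm e/J_n(\bm X)\bigr),\qquad
 \bm X=\M^{-n}\bm x,
\]
are thus bounded in $C^2$ for $|s|\le s_0$, with $\mathrm dq/\mathrm ds\asymp1$.
It suffices to show that any $C^1$ limit, as $n\to\infty$ and the base point
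tends to $\bm x$, is determined by~$\bm x$.

Since $J_j$ increases, the lifted backward orbit of each point of a limit curve
stays within a bounded distance of that of~$\bm x$. Consider two such points
with the same~$q$. The difference $D_j$ of their $q$-coordinates satisfies
$D_0=0$ and $\Delta D_j=c_jD_j$ with $c_j\ge0$. Hence $|D_{-j}|\ge j|D_{-1}|$,
so $D_{-1}=0$ and the points coincide. The limit graph is unique.

Along $\gamma^n_{\bm x}$, the speed $\mathrm dq/\mathrm ds$ is the ratio of
$J_n$ to its value at the base point. By~\eqref{eq:dist}, replacing $J_n$ by
$J_n/J_{n-k}$ changes this ratio by a factor $1+O(J_n^{-1}+k^{-0.6})$. For
fixed $k$, the limit of $J_n/J_{n-k}$ depends only on the limit graph. Letting
$k\to\infty$ determines the parametrization.

Thus $\gamma^n_{\bm x}\to\gamma_{\bm x}$ uniformly. Equation~\eqref{eq:lagr}
follows from $\Theta^{(n)}=\mu^n\varphi\circ\M^n$, and the last assertion
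follows from~\eqref{eq:alltime}.
\end{proof}

For $|K|<1$, the curves $\gamma_{\bm x}$ are the well-known linearizing
parametrizations of the unstable manifolds. At $K=-1$ their construction relies
on the estimates of Section~\ref{sec:map}.

\section{Discussion}
\label{sec:disc}

The Lagrangian picture of Ref.~\cite{T04} survives beyond perturbation theory.
The uniform exponential rescaling is replaced by the stretching $J_n(\bm X)$ of
each fluid element, and the description then holds at arbitrarily long times.
At the edge of hyperbolicity, material lines also determine the decay rate and
the shape of the eigenmode.

The mechanism there differs from the one at small $K$, where a single
large-scale Fourier mode sets the rate~\cite{TC}. Near $K=-1$ the rate is set
in a region of size $\kappa^{1/5}\times\kappa^{2/5}$, and the eigenmode is
excited in proportion to the initial concentration at the origin. The remainder
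of the torus acts only as a sink. We show in the Appendix that
$\lambda(a)\sim\sqrt a$ as $a\to+\infty$. The corresponding rate $\sqrt{1+K}$
is independent of diffusivity, and is to leading order the Lyapunov exponent of
the fixed point. As $a\to-\infty$, the rate is at most a constant times
$\kappa/(1+K)^2$, as expected for leakage from an island.

These two limits are taken after $\kappa\to0$ at fixed~$a$. We have not proved
uniformity as $|a|\to\infty$, and Theorem~\ref{th:main} does not give the decay
rate at a fixed $K\ne-1$. We have no closed form for $\lambda(a)$. Nor do we
settle the general question, raised in Ref.~\cite{T04}, of when stretching
statistics bound the decay rate.

\appendix

\section{The Decay-rate Function}

\begin{proposition}
We have $\lambda(a)\ge\sqrt a$ for $a>0$, and $\lambda(a)/\sqrt a\to1$ as
$a\to+\infty$. For $a<0$, we have $\lambda(a)\le C/a^2$ with an absolute
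constant~$C$.
\end{proposition}

\begin{proof}
Let $a>0$. Fix the Brownian path and $Q_0=0$, and vary~$Y_0$. The derivative
$J=\partial Q_t/\partial Y_0$ obeys $\ddot J=(a+3Q^2)J$, so
$J\ge\sinh(\sqrt a\,t)/\sqrt a$. Solutions are ordered by $Y_0$, so the values
with $\tau>t$ form an interval. For a nonzero continuous $f\ge0$ of compact
support, it follows that
\[
 \int S_tf(0,Y)\dd Y\le C\ee^{-\sqrt a\,t}\qquad(t\ge1).
\]
On the other hand, $\ee^{\lambda(a)t}S_tf\to h\,\mm(f)/\mm(h)>0$ uniformly.
Hence $\lambda(a)\ge\sqrt a$.

For the upper bound, put $Q(t)=a^{-3/4}\hat Q(\sqrt a\,t)$. This
turns~\eqref{eq:sde} into the same equation with force
$\hat Q+a^{-5/2}\hat Q^3$. Without the cubic term the solution is Gaussian. At
a large time $t$, its unstable coordinate has variance of order $\ee^{2t}$, its
stable coordinate has variance of order one, and their correlation is small.
From any point of the closed unit ball, it therefore lies in the open unit ball
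at time $t$ with probability at least $c\,\ee^{-t}$. For fixed $t$ and large
$a$, continuity gives the same bound with $c/2$ when the cubic term is present.
Iterating gives $\lambda(a)/\sqrt a\le1+t^{-1}\log(2/c)$. Now let $t\to\infty$.

For $a<0$ we test against a first integral, as in Ref.~\cite{BHN}. Let
\[
 \psi=\bigl(\tfrac14a^2-\tfrac12Y^2+\tfrac12aQ^2+\tfrac14Q^4\bigr)_+
 \qquad\text{for }|Q|\le\sqrt{|a|},
\]
and $\psi=0$ elsewhere. This is a compactly supported Lipschitz function,
annihilated by the divergence-free transport part of~$G$. Multiply
$Gh=-\lambda(a)h$ by $\psi^2/h$ and integrate by parts:
\[
 \lambda(a)\int\psi^2
 =\int\Bigl(2\psi\,\psi_Y\frac{h_Y}{h}-\psi^2\frac{h_Y^2}{h^2}\Bigr)
 \le\int\psi_Y^2 .
\]
Rescaling $Q$ by $|a|^{1/2}$ and $Y$ by $|a|$ shows that
$\int\psi_Y^2\big/\!\int\psi^2=C/a^2$.
\end{proof}

\end{document}
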